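# Algorithmic Polynomials from a Single Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherstov (2018) constructed explicit polynomials of degree $O(n^{\frac34-\frac1{4(2^k-1)}})$ that approximate the $k$-element distinctness function. We give a much shorter proof of this theorem, for every range size and every error parameter. It consists of two univariate polynomials built from the Fejér kernel, one algebraic identity, and one induction. It uses no symmetrization, random partitions, or extension theorem. The same tools recover the other main results of that paper, on $k$-DNF formulas, surjectivity, and symmetric functions. For $k$-element distinctness and $k$-DNF formulas, they also improve the dependence on $k$.

## 1. Introduction

The *$\epsilon$-approximate degree* $\deg_\epsilon(f)$ of a function $f\colon X\to\mathbb R$, where $X\subseteq\{0,1\}^N$, is the least degree of a real polynomial that is within $\epsilon$ of $f$ everywhere on $X$. Nisan and Szegedy [13] began its study. Because a $T$-query quantum algorithm yields an approximant of degree $2T$ [3], many upper bounds on approximate degree were first found as quantum algorithms. Sherstov [16] showed how to match, and sometimes beat, several of these bounds with polynomials written down directly.

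We reprove the four main theorems of [16] from scratch, in their general forms with arbitrary error. Our chief concern is $k$-element distinctness, which has the longest proof in [16]. Here it needs only Sections 2, 3, and 6.

Throughout, $\{0,1\}^N_{\le n}$ is the set of strings of Hamming weight at most $n$, and $0<\epsilon\le1/2$. All of our approximants are explicit.

### 1.1. *k*-Element distinctness

This problem asks whether a list of $n$ items from a range of size $r$ contains $k$ equal items. Following [16], we allow any Boolean matrix with at most $n$ ones as input. Thus $\mathrm{ED}_{n,r,k}\colon\{0,1\}^{n\times r}_{\le n}\to\{0,1\}$ equals $1$ exactly when every column has fewer than $k$ ones.

Ambainis [1] solved the list problem with $O(n^{k/(k+1)})$ quantum queries. Belovs [4] improved this to $O(n^{1-\alpha_k})$ using learning graphs, where

$$\alpha_k=\frac1{4(1-2^{-k})}.$$

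His algorithm has recently been proved optimal [5, 2]. Sherstov [16] obtained the same exponent with an explicit polynomial, along with better bounds for small $r$. Mande, Thaler, and Zhu [12] adapted Sherstov's surjectivity construction to get the weaker bound $\tilde O(n^{3/4})$, valid for polylogarithmic $k$. We know of no earlier simplification of the full theorem.

**Theorem 1.1** ($k$-element distinctness). *There is an absolute constant $c$ such that for all $n,r,k\ge1$,*

$$\deg_\epsilon(\mathrm{ED}_{n,r,k})\le c^k(k!)^{1/4}\left(\sqrt n\,\min\{n,kr\}^{\frac12-\alpha_k}\Big(\log\frac1\epsilon\Big)^{\alpha_k}+\sqrt{n\log\frac1\epsilon}\right).$$

*In particular, for fixed $k$,*

$$\deg_{1/3}(\mathrm{ED}_{n,r,k})=O\Big(\sqrt n\,\min\{n,r\}^{\frac12-\frac1{4(1-2^{-k})}}\Big).$$

This gives Theorems 1.1 and 6.1 of [16]. The leading factor obtained there is $c^k\sqrt{k!}$.

### 1.2. *k*-Subset sum, *k*-DNF and *k*-CNF formulas

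The next result covers $k$-subset sum and every other property with $1$-certificates of size $k$. For lists, the exponent $k/(k+1)$ comes from quantum walks [1, 9].

**Theorem 1.2** ($k$-DNF and $k$-CNF formulas). *If $f\colon\{0,1\}^N_{\le n}\to\{0,1\}$ is computed by a $k$-DNF or $k$-CNF formula, then*

$$\deg_\epsilon(f)=O\Big(k\,n^{\frac k{k+1}}\Big(\log\frac1\epsilon\Big)^{\frac1{k+1}}\Big),$$

*with an absolute implied constant.*

Theorem 5.1 of [16] has $2^{k/2}$ in place of the factor $k$. For $N=n$, Chen, Fatehpuria, Patel, and Servedio [8] use the spectrum of the Johnson graph to remove that factor altogether, at the price of doubling the exponent of $\log(1/\epsilon)$.

### 1.3. Surjectivity

Define $\mathrm{SURJ}_{n,r}\colon\{0,1\}^{n\times r}_{\le n}\to\{0,1\}$ to be $1$ exactly when every column contains a one. It is identically zero for $r>n$.

**Theorem 1.3** (Surjectivity). *For $r\le n$,*

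$$\deg_\epsilon(\mathrm{SURJ}_{n,r})=O\Big(\sqrt n\,\Big(r\log\frac1\epsilon\Big)^{1/4}+\sqrt{n\log\frac1\epsilon}\Big).$$

This is Theorem 7.1 of [16]. Bun, Kothari, and Thaler [7] showed that the resulting bound $O(n^{3/4})$ for constant error is tight up to logarithmic factors.

### 1.4. Symmetric functions

Paturi [14] determined the approximate degree of symmetric Boolean functions for constant error, and de Wolf [17] did so for all errors. The upper bound appears in [16, Theorem 4.3] in the following more general form.

**Theorem 1.4** (Symmetric functions). *If $f\colon\{0,1\}^n\to[-1,1]$ is constant on the inputs with Hamming weight in $(k,n-k)$, where $k\ge0$ is an integer, then*

$$\deg_\epsilon(f)=O\Big(\sqrt{nk}+\sqrt{n\log\frac1\epsilon}\Big).$$

### 1.5. Our techniques

We keep the outline of [16]. One inducts on $k$, writing the target as a combination of simpler functions that must be approximated to higher accuracy. A polynomial in the Hamming weight suppresses the inputs that are too heavy.

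In [16], this outline is carried out by two separate theorems.

- A *composition theorem* splits the ones of the input into random blocks. It relies on inclusion-exclusion, a homogenization lemma proved by symmetrization, an optimal approximant for OR, and general coefficient bounds.
- An *extension theorem* handles heavy inputs. It relies on an extrapolation lemma and on successive approximants for $1/t$, for $1/t^d$, and for the indicator of an interval.

These give two recurrences, which are solved in turn.

We replace both theorems by one *reduction theorem*. Its key is identity (3.4), which describes sampling with replacement at a fixed rate, with one dummy outcome that absorbs the leftover probability. That probability is linear in the input, so the Hamming weight need not be known and nothing has to be symmetrized. On heavy inputs the probability becomes negative, but the resulting growth can be read off the formula, so no extrapolation lemma is needed. A single recurrence then handles all range sizes.

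The univariate ingredients have clear precedents.

- Powers of the Fejér kernel have been standard in approximation theory since Jackson.
- Placing zeros at the first few integers is due to Kahn, Linial, and Samorodnitsky [11].
- Lemma 3.2 is a univariate counterpart of the degree-weight tradeoff for OR of Huang and Viola [10]. Substituting a power of the variable to trade degree for weight goes back at least to Servedio, Tan, and Thaler [15].
- Lemma 3.3 uses the amplifying polynomial of Buhrman et al. [6], as does [16]. We observe that applying it to the Fejér kernel already gives the polynomial decay that [16, Theorem 3.7] obtains from reciprocals.

## 2. Preliminaries

### 2.1. Notation

We write $[N]=\{1,\dots,N\}$, and $\log$ is to base $2$. For a string $x$ and an index set $S$, let $|x|=\sum_i x_i$ and $x(S)=\sum_{i\in S}x_i$. The characteristic vector of $S$ is $\mathbf 1_S$, and $\mathbf I[\cdot]$ is the indicator of a condition.

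For a univariate polynomial $p$, let $\|p\|$ be the sum of the absolute values of its coefficients. This norm satisfies $\|pq\|\le\|p\|\,\|q\|$.

### 2.2. Approximate degree

For an integer $\ell\ge1$, abbreviate

$$d_\ell(f)=\deg_{2^{-\ell}}(f).$$

We prove our bounds for $d_\ell$. The theorems of Section 1 follow by taking $\ell=\lceil\log(1/\epsilon)\rceil\le2\log(1/\epsilon)$.

**Fact 2.1.** *Let $n\ge1$ be an integer. Every $f\colon\{0,1\}^N_{\le n}\to[-1,1]$ agrees on its domain with a polynomial $p$ of degree at most $n$. Moreover, $|p(x)|\le(6|x|/n)^n$ for all $x\in\{0,1\}^N$ with $|x|>n$.*

*Proof.* By Möbius inversion, $f$ agrees with $p(x)=\sum_{|S|\le n}c_S\prod_{i\in S}x_i$, where $c_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f(\mathbf 1_T)$. Since $|c_S|\le2^n$, for $|x|>n$ we have $|p(x)|\le2^n\sum_{j\le n}\binom{|x|}j\le(2e|x|/n)^n$. ∎

### 2.3. The Fejér kernel

Let $T_j$ be the Chebyshev polynomial, defined by $T_j(\cos\theta)=\cos j\theta$. For $m\ge1$, the normalized Fejér kernel is

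$$J_m(t)=\frac1{m^2}\sum_{i,j=1}^mT_{|i-j|}(t).$$

**Fact 2.2.** *We have $\deg J_m\le m-1$, $\|J_m\|\le3^{m-1}$, and $J_m(1)=1$. For $t\in[-1,1]$,*

$$0\le J_m(t)\le1,\qquad(1-t)J_m(t)\le\frac2{m^2},\qquad1-J_m(t)\le m^2(1-t).$$

*Proof.* The recurrence $T_{j+1}=2tT_j-T_{j-1}$ gives $\deg T_j=j$ and $\|T_j\|\le3^j$, and clearly $T_j(1)=1$. This settles the first three claims. For $t=\cos\theta\ne1$, summing a geometric series gives

$$J_m(t)=\left|\frac1m\sum_{j=1}^me^{\mathbf ij\theta}\right|^2=\frac{1-T_m(t)}{m^2(1-t)}.$$

The middle expression lies in $[0,1]$, and the last is at most $2/(m^2(1-t))$. Finally, $J_j(t)\le1$ says that $1-T_j(t)\le j^2(1-t)$. Averaging this inequality over the terms of $J_m$ gives the last claim. ∎

## 3. The reduction theorem

We consider functions which assert that every *active* index passes a test. Index $i$ is active when $y_i=1$, and it passes when $g_i=1$. The theorem below reduces the approximation of such a function to that of conjunctions of a few tests.

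**Theorem 3.1** (Reduction theorem). *Let $X$ be a finite subset of a Euclidean space. Let $y_1,\dots,y_N,g_1,\dots,g_N\colon X\to\{0,1\}$ be functions, where each $y_i$ is a polynomial of degree at most $1$. Put*

$$F=\bigwedge_{i=1}^N(\overline{y_i}\vee g_i),\qquad w=\sum_{i=1}^Ny_i.$$

*Let $0<M\le n$ be reals such that $w\le n$ on $X$ and $w\le M$ on $F^{-1}(1)$. For $S\subseteq[N]$, let $G_S\colon X\to\{0,1\}$ be any function that equals $\bigwedge_{i\in S}g_i$ at the points where all indices in $S$ are active. Then for all integers $m,\ell\ge1$,*

$$d_\ell(F)\le D\sqrt{\frac nM}+\max_{|S|\le D}d_{Cm\ell}(G_S),\qquad\text{where }D=C\Big(\frac Mm+m\ell\Big)$$

*and $C=4000$.*

The letter $C$ denotes this constant for the rest of the paper.

### 3.1. Proof strategy

Let $h$ count the active indices that fail, so that $F=\mathbf I[h=0]$. Fix $R$ to be a large multiple of $M$, and suppose first that $w\le R$. Draw each active index with probability $1/R$, and draw nothing with the remaining probability $1-w/R$. Then $j$ independent draws reveal no failure with probability $(1-h/R)^j$.

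This power is therefore an *average* of functions $G_S$ with $|S|\le j$, and averaging does not amplify errors. So we need a polynomial in $1-h/R$ that detects $h=0$ and has small coefficients. We also need a cutoff to dispose of the inputs with $w>R$. We construct these two polynomials next.

### 3.2. Testing for zero

**Lemma 3.2.** *For every real $R>0$ and integers $m,\ell\ge1$, there is a univariate polynomial $A$ such that*

$$A(1)=1,\qquad\Big|A\Big(1-\frac hR\Big)\Big|\le2^{-\ell}\quad\text{for all integers }1\le h\le R,$$

$$\deg A\le5\Big(\frac Rm+m\ell\Big),\qquad\|A\|\le2^{10m\ell}.$$

*Proof.* Let $b=\lceil R/(m^2\ell)\rceil$, and let $t_h=\max\{0,1-h/R\}^b$ for $h=1,2,\dots$. Define

$$A(z)=P(z^b),\qquad P(t)=J_{5m}(t)^\ell\prod_{i=1}^\ell\frac{t-t_i}{1-t_i}.$$

Then $A(1)=1$ and $\deg A\le5m\ell b\le5(R/m+m\ell)$.

Since $t_i\le e^{-ib/R}\le1/(1+ib/R)$, for $i\le\ell$ we have

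$$\frac1{1-t_i}\le1+\frac R{ib}\le\frac{2m^2\ell}i.$$

Using $\ell!\ge(\ell/e)^\ell$, we obtain

$$\prod_{i=1}^\ell\frac1{1-t_i}\le(2em^2)^\ell.\tag{3.1}$$

For $1\le h\le R$ we have $A(1-h/R)=P(t_h)$, which vanishes if $h\le\ell$. If $h>\ell$, then $0\le t_i-t_h\le1-t_h$ for all $i\le\ell$. By Fact 2.2 and (3.1),

$$|P(t_h)|\le\big((1-t_h)J_{5m}(t_h)\big)^\ell(2em^2)^\ell\le\Big(\frac{4e}{25}\Big)^\ell\le2^{-\ell}.$$

Finally, Fact 2.2, (3.1), and $m^2\le4^{m-1}$ give

$$\|A\|=\|P\|\le(3^{5m-1}\cdot2\cdot2em^2)^\ell\le(4\cdot3^5)^{m\ell}\le2^{10m\ell}.\qquad∎$$

### 3.3. Cutting off heavy inputs

**Lemma 3.3.** *For all reals $0<M\le n$ and every integer $s\ge1$, there is a univariate polynomial $B$ of degree at most $2s\sqrt{n/M}$ that maps $[0,n]$ into $[0,1]$ and satisfies*

$$B(w)\ge1-2^{-s},\qquad0\le w\le M,\tag{3.2}$$

$$B(w)\le\Big(\frac{64M}w\Big)^s,\qquad0<w\le n.\tag{3.3}$$

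*Proof.* Let $\mu=\lceil\sqrt{n/M}\rceil$ and $K(w)=J_\mu\big(1-\frac w{8\mu^2M}\big)$. By Fact 2.2, $\deg K\le\sqrt{n/M}$, and on $[0,n]$ we have

$$0\le K(w)\le1,\qquad wK(w)\le16M,\qquad1-K(w)\le\frac w{8M}.$$

Define

$$B=\sum_{j=s}^{2s}\binom{2s}jK^j(1-K)^{2s-j}.$$

This is the probability of at least $s$ heads in $2s$ tosses of a coin with bias $K$. A union bound over the at most $4^s$ sets of $s$ tosses gives $B\le(4K)^s$ and $1-B\le(4(1-K))^s$. These imply (3.3) and (3.2), respectively. ∎

### 3.4. Proof of the reduction theorem

Put $R=256M$. Let $A(z)=\sum_ja_jz^j$ be given by Lemma 3.2 with parameters $R,m,2\ell$, so that $\|A\|\le2^{20m\ell}$. Let $B$ be given by Lemma 3.3 with $s=\deg A+22m\ell$. Note that $3s\le3840M/m+96m\ell\le D$. For each $S$, let $\tilde G_S$ be a polynomial of least degree that approximates $G_S$ within $2^{-22m\ell}$.

**Step 1: The identity.** Let $h=\sum_{i=1}^Ny_i(1-g_i)$. Introduce a dummy index $0$ by setting $y_0=R-w$ and $g_0=1$. Then

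$$1-\frac hR=\frac1R\sum_{i=0}^Ny_ig_i.\tag{3.4}$$

For a tuple $I=(i_1,\dots,i_j)\in\{0,1,\dots,N\}^j$, write $y_I=y_{i_1}\cdots y_{i_j}$, and let $S(I)$ be the set of its nonzero entries. Wherever $y_I\ne0$, all indices in $S(I)$ are active, and hence $g_{i_1}\cdots g_{i_j}=G_{S(I)}$. Expanding the powers of (3.4) thus gives

$$A\Big(1-\frac hR\Big)=\sum_j\frac{a_j}{R^j}\sum_{I\in\{0,\dots,N\}^j}y_I\,G_{S(I)}.\tag{3.5}$$

**Step 2: The approximant.** Define

$$\tilde F=B(w)\sum_j\frac{a_j}{R^j}\sum_{I\in\{0,\dots,N\}^j}y_I\,\tilde G_{S(I)}.\tag{3.6}$$

The functions $w,y_0,\dots,y_N$ have degree at most $1$, and $j\le s$. Therefore

$$\deg\tilde F\le2s\sqrt{n/M}+s+\max_{|S|\le s}\deg\tilde G_S,$$

which is within the claimed bound.

**Step 3: Error analysis.** Fix a point of $X$. The multipliers of the $\tilde G_{S(I)}$ in (3.6) have total absolute value

$$W=B(w)\sum_j|a_j|\Big(\frac{|R-w|+w}R\Big)^j.$$

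Suppose that $w\le R$. Then $W\le\|A\|$, so by (3.5),

$$\big|\tilde F-B(w)A(1-h/R)\big|\le2^{-22m\ell}\|A\|\le4^{-\ell}.$$

If $F=1$, then $h=0$ and $w\le M$, so $B(w)A(1)$ is within $2^{-s}\le4^{-\ell}$ of $1$. If $F=0$, then $1\le h\le w\le R$, so $|B(w)A(1-h/R)|\le4^{-\ell}$. In both cases $|\tilde F-F|\le2\cdot4^{-\ell}\le2^{-\ell}$.

Suppose that $w>R$. Then $w>M$, and so $F=0$. By (3.3),

$$W\le\Big(\frac R{4w}\Big)^s\,\|A\|\,\Big(\frac{2w}R\Big)^s=2^{-s}\|A\|\le4^{-\ell}.$$

Since every $|\tilde G_S|\le2$, we get $|\tilde F|\le2W\le2^{-\ell}$. ∎

## 4. Symmetric functions

As in the first of the three proofs in [16], we interpolate on light inputs and suppress the rest. Lemma 3.3 is enough for this.

*Proof of Theorem 1.4.* Put $M=k+\ell$. We show that $d_\ell(f)=O(\sqrt{nM})$. By Fact 2.1, we may assume $M<n/2$. Write

$$f(x)=\lambda+2f_0(x)+2f_1(1-x_1,\dots,1-x_n),$$

where $\lambda$ is the value of $f$ on the middle weights, and $f_0,f_1\colon\{0,1\}^n\to[-1,1]$ vanish on weights above $k$. Set $R=768M\ge\ell+2$. It suffices to approximate each $f_i$ within $2^{-R}$.

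Let $p$ be the polynomial of Fact 2.1 that agrees with $f_i$ on weights up to $R$. Let $B$ be given by Lemma 3.3 with $s=R$. The product $B(|x|)p(x)$ has degree $O(\sqrt{nM})$, and we compare it with $f_i(x)$ in three ranges.

- For $|x|\le M$, the error is at most $2^{-R}$ by (3.2).
- For $M<|x|\le R$, both vanish.
- For $|x|>R$, we have $f_i(x)=0$ and $|B(|x|)p(x)|\le(64M/|x|)^R(6|x|/R)^R=2^{-R}$. ∎

## 5. *k*-DNF and *k*-CNF formulas

Negation preserves approximate degree, so we treat only CNF formulas. Fix $n\ge1$. Let $Q(k,\ell)$ be the maximum of $d_\ell(F)$ over all $N$ and all $k$-CNF formulas $F$ on $\{0,1\}^N_{\le n}$. Then $Q(0,\ell)=0$, and $Q(k,\ell)\le n$ by Fact 2.1.

**Lemma 5.1.** *For all integers $k,m,\ell\ge1$,*

$$Q(k,\ell)\le C\Big(\frac{2n}m+m\ell\Big)+Q(k-1,Cm\ell).$$

*Proof.* We may assume that $F\not\equiv0$. As in [16, Lemma 5.5], fix an input $x^*$ with $F(x^*)=1$. Let $y_i=x_i\oplus x_i^*$. Each $y_i$ has degree $1$ in $x$, and $\sum_iy_i\le2n$ on the domain.

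Every clause contains a literal that is true at $x^*$, that is, a literal equal to some $\overline{y_i}$. Choosing one such literal per clause and grouping the clauses accordingly gives $F=\bigwedge_i(\overline{y_i}\vee g_i)$, where each $g_i$ is a $(k-1)$-CNF formula. Each $G_S=\bigwedge_{i\in S}g_i$ is again a $(k-1)$-CNF formula. Apply Theorem 3.1 with both weight bounds equal to $2n$. ∎

*Proof of Theorem 1.2.* The case $k=0$ is trivial. For $k\ge1$, applying Lemma 5.1 $k$ times with the same $m$ gives

$$Q(k,\ell)\le\frac{2Ckn}m+\sum_{i=1}^k(Cm)^i\ell\le k\Big(\frac{2Cn}m+(Cm)^k\ell\Big).$$

Let $\rho=(n/\ell)^{1/(k+1)}$, so that $n/\rho=\rho^k\ell=n^{k/(k+1)}\ell^{1/(k+1)}$. If $\rho<C$, then $Q(k,\ell)\le n\le Cn/\rho$. Otherwise take $m=\lfloor\rho/C\rfloor\ge\rho/(2C)$ to get $Q(k,\ell)\le(4C^2+1)kn/\rho$. ∎

## 6. *k*-Element distinctness

### 6.1. Key quantities

Fix $n\ge1$. As in [16], we let each column have its own threshold. Say that $F\colon\{0,1\}^N_{\le n}\to\{0,1\}$ has *type $(k,M)$* if

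$$F(x)=\bigwedge_j\mathbf I[x(V_j)<k_j]\tag{6.1}$$

for some pairwise disjoint sets $V_j\subseteq[N]$ and integers $k_j\le k$, and every $x\in F^{-1}(1)$ has at most $M$ ones in $\bigcup_jV_j$. The last condition holds automatically if $M\ge n$, or if there are at most $M/k$ conjuncts. In particular, $\mathrm{ED}_{n,r,k}$ has type $(k,M)$ for every $M\ge\min\{n,kr\}$.

Let $E(k,M,\ell)$ be the maximum of $d_\ell(F)$ over all $N$ and all $F$ of type $(k,M)$. Functions of type $(0,M)$ are constant, so $E(0,M,\ell)=0$. By Fact 2.1, $E(k,M,\ell)\le n$.

### 6.2. A recursive bound

**Lemma 6.1.** *Let $k,m,\ell\ge1$ be integers, let $0<M\le n$, and put $D=C(M/m+m\ell)$. Then*

$$E(k,M,\ell)\le D\sqrt{\frac nM}+E(k-1,kD,Cm\ell).$$

*Proof.* Let $F$ be as in (6.1). If some $k_j\le0$, then $F\equiv0$, so assume that all $k_j\ge1$. For $i\in V_j$, put

$$y_i=x_i,\qquad g_i=\mathbf I[x(V_j)<k_j].$$

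A set $V_j$ that violates its threshold contains a one of $x$. Hence $F=\bigwedge_i(\overline{y_i}\vee g_i)$, with $i$ ranging over $\bigcup_jV_j$. When $x_i=1$ for all $i\in S$, the conjunction $\bigwedge_{i\in S}g_i$ equals

$$G_S(x)=\bigwedge_{j:\,V_j\cap S\ne\varnothing}\mathbf I\big[x(V_j\setminus S)<k_j-|V_j\cap S|\big].$$

This function has at most $|S|$ conjuncts, with thresholds at most $k-1$. It therefore has type $(k-1,kD)$ whenever $|S|\le D$. Now apply Theorem 3.1. ∎

### 6.3. Solving the recurrence

The exponents satisfy $1/4<\alpha_k\le1/2$. Since $1/\alpha_k=4-2^{2-k}$, we also have

$$\frac{\alpha_{k-1}}{\alpha_k}=2\alpha_{k-1}+\frac12,\qquad k\ge2.\tag{6.2}$$

**Theorem 6.2.** *Let $c_k=(6C)^k(k!)^{1/4}$. For all integers $k,\ell\ge1$ and reals $M\ge\ell$,*

$$E(k,M,\ell)\le c_k\sqrt n\,M^{\frac12-\alpha_k}\ell^{\alpha_k}.$$

*Proof.* We use induction on $k$. The right-hand side is nondecreasing in $M$ and at least $\sqrt{n\ell}$, so the claim is trivial for $\ell\ge n$. For $\ell<n$ we may assume $M\le n$, because $E(k,M,\ell)=E(k,n,\ell)$ when $M\ge n$.

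Put $\rho=(M/\ell)^{\alpha_k}\ge1$. The goal is then $E(k,M,\ell)\le c_k\sqrt{nM}/\rho$. Apply Lemma 6.1 with $m=\lceil\rho\rceil\le2\rho$. Since $\rho^2\le M/\ell$,

$$m\ell\le2\rho\ell\le\frac{2M}\rho,\qquad D\le\frac{3CM}\rho.$$

The first term in the lemma is thus at most $3C\sqrt{nM}/\rho$. For $k=1$ the second term is zero, and we are done.

For $k\ge2$, write $\beta=\alpha_{k-1}$. As $kD\ge Cm\ell$, the inductive hypothesis applies and gives

$$
\begin{aligned}
E(k-1,kD,Cm\ell)&\le c_{k-1}\sqrt n\,\Big(\frac{3CkM}\rho\Big)^{\frac12-\beta}(2C\rho\ell)^\beta\\
&\le c_{k-1}\sqrt{3C}\,k^{1/4}\sqrt{nM}\;\rho^{2\beta-\frac12}\Big(\frac\ell M\Big)^\beta\\
&=c_{k-1}\sqrt{3C}\,k^{1/4}\,\frac{\sqrt{nM}}\rho.
\end{aligned}
$$

The last step uses $(\ell/M)^\beta=\rho^{-\beta/\alpha_k}$ and (6.2). Since $3C+c_{k-1}\sqrt{3C}\,k^{1/4}\le c_k$, the induction is complete. ∎

Theorem 1.1 follows by taking $M=\max\{\ell,\min\{n,kr\}\}$.

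## 7. Surjectivity

The argument here is that of [16, Section 7], expressed through the reduction theorem.

*Proof of Theorem 1.3.* For $j\in[r]$, let $y_j\equiv1$ and $g_j=1-\prod_{i=1}^n(1-x_{i,j})$. Apply Theorem 3.1 with both weight bounds equal to $r$ and with $m=\lceil\sqrt{r/\ell}\rceil$. Then $D=O(\sqrt{r\ell}+\ell)$.

Multiplying out $G_S=\prod_{j\in S}g_j$ gives a signed sum of $2^{|S|}$ conjunctions, each of which is a $1$-CNF formula. For $|S|\le D$, Theorem 1.2 yields

$$d_{Cm\ell}(G_S)\le Q(1,Cm\ell+|S|)=O(\sqrt{nD}).$$

Together with Fact 2.1, this gives

$$d_\ell(\mathrm{SURJ}_{n,r})\le\min\{n,\;D+O(\sqrt{nD})\}=O(\sqrt{nD})=O\big(\sqrt n\,(r\ell)^{1/4}+\sqrt{n\ell}\big).\qquad∎$$
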